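\documentclass[11pt,fleqn]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}
\def\1{\mathbf{1}}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{Def}{Definition}
\newtheorem{cor}{Corollary}

\begin{document}
\title{Local stationarity of time-inhomogeneous Markov chains\\ without contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider triangular arrays of Markov chains whose transition at time $k$ is $Q_{k/n}$, where $u\mapsto Q_u$ is $\kappa$-H\"older in total variation. Truquet proved that such an array is locally stationary under Dobrushin's contraction condition, that is, when the mixing time is bounded over all starting points. We assume instead a bound $\gamma(j)$ on the stationary probability of the points whose mixing time is at least $j$. No drift function is used. Our approximation bound contains Truquet's. For every $\gamma$, it gives the worst-case error up to a factor depending only on $\kappa$, and this leads to an exact criterion. For Lipschitz kernels, $\gamma$ guarantees local stationarity if and only if $\sum_{j=m}^{m^2}\gamma(j)\to0$, so that a summable $\beta$-mixing rate is enough. For $1/2<\kappa<1$ the criterion is $j^{1/(2\kappa-1)}\gamma(j)\to0$. For $\kappa\le1/2$ no $\gamma$ is sufficient.
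\end{abstract}

\section{Introduction}

A time series is locally stationary, in the sense initiated by \citet{Dahlhaus}, when its dynamics change so slowly that short stretches of it look stationary. For autoregressive models this is usually derived from a contraction of random maps; see \citet{DRW}. \citet{T16,T19} formulated the question for Markov kernels, which brought categorical and count data into the theory. Both approaches require every starting point to be forgotten exponentially fast. Our aim is to find out how much forgetting is really needed.

The framework is that of \citet{T16}. Let $E$ be a separable metric space. For $u\in[0,1]$, let $Q_u$ be a Markov kernel on $E$ with an invariant probability $\pi_u$. For each $n$, let $(X_{n,k})_{0\le k\le n}$ be the Markov chain given by
$$X_{n,0}\sim\pi_0,\qquad \P(X_{n,k}\in A\mid X_{n,k-1}=x)=Q_{k/n}(x,A).$$
We write $\pi^{(n)}_{k,j}$ for the law of $(X_{n,k},\ldots,X_{n,k+j-1})$ and $\pi^{(n)}_k$ for the law of $X_{n,k}$. The law of $j$ consecutive values of the stationary chain $(Q_u,\pi_u)$ is $\pi_{u,j}$. The total variation distance is $\|\mu-\nu\|=\sup_A|\mu(A)-\nu(A)|$.

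\begin{Def}\label{def}
The array is locally stationary (in total variation) if, for every $j\ge1$, the map $u\mapsto\pi_{u,j}$ is continuous and $\max_{0\le k\le n-j+1}\|\pi^{(n)}_{k,j}-\pi_{k/n,j}\|\to0$.
\end{Def}

Let $c(R)=\sup_{x,y}\|\delta_xR-\delta_yR\|$ be the Dobrushin coefficient of a kernel $R$. Theorem 1 of \citet{T16,T19} rests on two assumptions.
\begin{description}
\item[A1] $\sup_u c(Q_u^m)<1$ for some integer $m\ge1$.
\item[A2] For some $L\ge1$ and $\kappa\in(0,1]$, and all $u,v,x$, we have $\|\delta_xQ_u-\delta_xQ_v\|\le L|u-v|^\kappa$.
\end{description}
It states that the array is then locally stationary, with
\begin{equation}\label{truquet}
\|\pi^{(n)}_{k,j}-\pi_{u,j}\|=O\Big(\sum_{s=k}^{k+j-1}\Big|u-\frac sn\Big|^\kappa+\frac1{n^\kappa}\Big).
\end{equation}
The preprint takes $\kappa<1$ and the published version takes $\kappa=1$.

Conditions {\bf A1}--{\bf A2} are still the standing assumptions in the limit theorems of \citet{HW}. \citet{T16,T19} also treats Wasserstein contractions and kernels with a common geometric drift function, and \citet{T20} studies the smoothness of $u\mapsto\pi_u$ in the latter setting. The same tracking problem appears under the name of adiabatic theorem. The bounds of \citet{Kov}, \citet{BKN} and \citet{Walton} use a worst-case mixing time or contraction coefficient. The gapless theorems of \citet{AFGG} and \citet{Schmid}, in continuous time, avoid such a hypothesis. They require, however, that the projection on the stationary states be differentiable in $u$, which our assumptions do not imply.

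In adaptive Monte Carlo, the containment condition of \citet{RR} asks that the mixing time from the current state be bounded in probability under the law of the inhomogeneous chain. That law is the unknown of our problem. Annealing bounds based on weak Poincar\'e inequalities, such as those of \citet{HMRW}, use only stationary information, but they keep each kernel fixed until it has mixed and then add the errors of the successive stages.

We control the mixing time under the stationary laws $\pi_u$ alone. The difficulty is that the array can visit states which $\pi_u$ does not charge, and nothing makes it return from them within $n$ steps. Errors may therefore accumulate. Even in the Lipschitz case, $n$ errors of size $1/n$ give a useless bound. We show that only a second order part of each error accumulates, and we determine its size.

Section \ref{S2} contains the approximation theorem. It reduces to (\ref{truquet}) under {\bf A1}, and it gives local stationarity for polynomially mixing chains. A variant allows the constant in {\bf A2} to be an unbounded function of $x$. Section \ref{S3} gives a matching lower bound and the exact criterion announced in the abstract. Three elementary lemmas are postponed to Section \ref{S4}. We work in total variation throughout, and do not address Truquet's bounds in Wasserstein or weighted norms.

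\section{Local stationarity and tails of the mixing time}\label{S2}

A signed measure $\sigma$ of total mass zero has positive and negative parts $\sigma_\pm$ of mass $\|\sigma\|$, and $|\sigma f|\le\|\sigma\|(\sup f-\inf f)$. The letters $C$ and $K$ denote positive constants depending only on $\kappa$. For a given $n$ we put
$$P_s=Q_{s/n},\qquad P_{s,k}=P_{s+1}\cdots P_k,\qquad e_n=\max_{0\le k\le n}\|\pi^{(n)}_k-\pi_{k/n}\|.$$
Under {\bf A2}, we may change the initial law and then the kernels one at a time. This gives
\begin{equation}\label{fidi}
\|\pi^{(n)}_{k,j}-\pi_{u,j}\|\le e_n+\|\pi_{k/n}-\pi_u\|+L\sum_{s=k+1}^{k+j-1}\Big|u-\frac sn\Big|^\kappa
\end{equation}
and $\|\pi_{u,j}-\pi_{v,j}\|\le\|\pi_u-\pi_v\|+(j-1)L|u-v|^\kappa$. Hence Definition \ref{def} holds if and only if $u\mapsto\pi_u$ is continuous and $e_n\to0$.

\subsection{Approximation result}

The distance $d_{u,j}(x)=\|\delta_xQ_u^j-\pi_u\|$ is measurable in $x$ and nonincreasing in $j$. The mixing time from $x$ is
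$$\tau_u(x)=\inf\{j\ge1:\ d_{u,j}(x)\le1/16\}\in[1,\infty].$$
Condition {\bf A1} is equivalent to $\sup_{u,x}\tau_u(x)<\infty$. We call \emph{profile} a nonincreasing sequence $(\gamma(j))_{j\ge1}$ with $\gamma(1)=1$ and limit $0$. Our assumptions are as follows.
\begin{description}
\item[M1] For some profile $\gamma$, and all $u$ and $j$, we have $\pi_u(\tau_u\ge j)\le\gamma(j)$.
\item[M2] The map $u\mapsto\pi_u$ is continuous in total variation.
\end{description}
Condition {\bf M2} is part of Definition \ref{def}, and the next result shows that it is automatic for ergodic kernels. Put
$$\varpi(h)=\inf_{j\ge1}\{jLh^\kappa+2\gamma(j+1)\}.$$
This function is nondecreasing and tends to $0$ with $h$.

\begin{prop}\label{cont}
Suppose {\bf A2} and {\bf M1}.
\begin{enumerate}
\item Under {\bf M2}, $\|\pi_u-\pi_v\|\le6\varpi(|u-v|)$.
\item If $\tau_u(x)<\infty$ for all $u$ and $x$, then $\pi_u$ is the only invariant probability of $Q_u$, and {\bf M2} holds.
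\end{enumerate}
\end{prop}

\paragraph{Proof of Proposition \ref{cont}.}
The first point is Lemma \ref{pert} with $D=\emptyset$. We turn to the second. An invariant probability $\mu$ of $Q_u$ satisfies $\|\mu-\pi_u\|\le\lim_j\mu d_{u,j}\le1/16$. If $\mu\ne\pi_u$, the normalized measures $(\mu-\pi_u)_\pm$ are invariant and mutually singular, and both lie within $1/16$ of $\pi_u$. This is impossible, which proves uniqueness.

We shall use the following remark. If $\pi$ is uniformly continuous on a set $G\subset[0,1]$, then its restriction to $\overline G$ is continuous. Indeed, the continuous extension consists of invariant probabilities by {\bf A2}, so it coincides with $\pi$.

Fix $x_0\in E$. The sets $F_j=\{u:\tau_u(x_0)\le j\}$ cover $[0,1]$. For $u,v\in F_j$ we have $\|\pi_u-\pi_v\|\le1/8+jL|u-v|^\kappa$. When $|u-v|$ is small this is at most $3/8$, and Lemma \ref{pert} improves it to $2\varpi(|u-v|)$. So the restriction of $\pi$ to $\overline{F_j}$ is continuous.

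Let $O$ be the largest open subset of $[0,1]$ on which $\pi$ is continuous, and suppose that $F=[0,1]\setminus O$ is not empty. By Baire's theorem there are $j$ and a relatively open interval $U$ with $\emptyset\ne F\cap U\subset\overline{F_j}$. Take $u\in F\cap U$ and $v\in U$. Among the points of $F$ in the closed interval with endpoints $u$ and $v$, let $w$ be the closest to $v$. The open interval between $w$ and $v$ lies in $O$, so Lemma \ref{pert} and the remark give $\|\pi_w-\pi_v\|\le6\varpi(|u-v|)$. Also $\pi_w\to\pi_u$ as $v\to u$, because $u,w\in\overline{F_j}$. Thus $\pi$ is continuous at each point of $U$. Then $U\subset O$, a contradiction. $\square$

\medskip
For $n\ge L^{1/\kappa}$, put $\omega(j)=L(j/n)^\kappa$, and let $J$ be the real number such that $J\omega(J)=1$. Note that $1\le J\le\sqrt n$. Define
$$\Delta_n(N)=\sum_{1\le j\le J}\big(1+N\omega(j)\big)\min\Big\{\omega(j),\frac{\gamma(j)}j\Big\}.$$
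Let $N_n$ be the least $N\in\{1,\ldots,n\}$ such that $c(P_{k-N,k})\le1/2$ for all $N\le k\le n$. If there is none, put $N_n=n$.

\begin{theo}\label{main}
Suppose {\bf A2}, {\bf M1} and {\bf M2}. For all $n\ge L^{1/\kappa}$,
$$e_n\le C\Delta_n(N_n)\le C\Delta_n(n).$$
Moreover, for all $u\in[0,1]$, $j\ge1$ and $0\le k\le n-j+1$,
$$\|\pi^{(n)}_{k,j}-\pi_{u,j}\|\le C\Delta_n(N_n)+6\varpi\Big(\Big|u-\frac kn\Big|\Big)+L\sum_{s=k+1}^{k+j-1}\Big|u-\frac sn\Big|^\kappa.$$
\end{theo}

\paragraph{Note.} Theorem \ref{main} contains (\ref{truquet}) for every $\kappa$. Under {\bf A1} we have $\tau_u(x)\le m'$ for some integer $m'$. So {\bf M1} holds with $\gamma(j)=\1_{j\le m'}$, and Proposition \ref{cont} gives {\bf M2}. For this profile,
$$\varpi(h)\le m'Lh^\kappa,\qquad \Delta_n(N)=O(n^{-\kappa}+Nn^{-2\kappa}).$$
Finally $c(P_{k-m',k})\le1/8+2m'\omega(m')$, so $N_n$ is bounded. The computation shows more. Under {\bf A2} and {\bf M2}, the bound (\ref{truquet}) stays true if $\tau_u\le m'$ only $\pi_u$-almost surely and $N_n=O(n^\kappa)$. The last condition is empty when $\kappa=1$.

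\medskip
The theorem comes from the next estimate, in which {\bf A2} may fail on a small set.

\begin{prop}\label{core}
Suppose {\bf M1} and {\bf M2}, and let $n\ge L^{1/\kappa}$. Suppose that the inequality in {\bf A2} holds for all $x$ outside a Borel set $D$ with $\sup_u\pi_u(D)\le\eta\le\omega(1)$. Then, for $0\le N\le k\le n$,
$$\|\pi_{(k-N)/n}P_{k-N,k}-\pi_{k/n}\|\le C\big(\Delta_n(N)+N\eta\big).$$
\end{prop}

\paragraph{Proof of Theorem \ref{main}.}
Apply Proposition \ref{core} with $D=\emptyset$ and $\eta=0$. For $k\le N_n$, the choice $N=k$ gives $\|\pi^{(n)}_k-\pi_{k/n}\|\le C\Delta_n(N_n)$. For $k>N_n$, the choice $N=N_n$ gives
$$\|\pi^{(n)}_k-\pi_{k/n}\|\le c(P_{k-N,k})\,e_n+C\Delta_n(N)\le e_n/2+C\Delta_n(N_n).$$
Taking the maximum over $k$ proves the first claim. The second follows from (\ref{fidi}) and Proposition \ref{cont}. $\square$

\paragraph{Proof of Proposition \ref{core}.}
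Let $t$ be the largest integer with $t\omega(t)\le\gamma(t)$, so that $1\le t\le J$. Put
\begin{equation}\label{scales}
\varepsilon=t\omega(t),\quad t_i=2^it,\quad \gamma_i=\min\{\varepsilon,\gamma(t_i)\},\quad S(N)=\sum_{i\ge0:\ t_i\le J}\big(1+N\omega(t_i)\big)\gamma_i.
\end{equation}
By Lemma \ref{dyadic}, $\varepsilon=\gamma_0\le S(N)\le8\Delta_n(N)$. We may therefore assume $\varepsilon\le1/40$. Note that $\eta\le\omega(t)\le\varepsilon$. Write $\mu_s=\pi_{s/n}$. Lemma \ref{dyadic}, and then Lemma \ref{pert} with $j=t$, give
\begin{equation}\label{basic}
\mu_s(\tau_{s/n}>t_i)\le4\gamma_i,\qquad \|\mu_r-\mu_s\|\le60\varepsilon\quad\text{if }|r-s|\le t.
\end{equation}

Fix a measurable $f:E\to[0,1]$ and put $f_s=P_{s,k}f$ for $0\le s\le k$. We must bound $|\mu_{k-N}f_{k-N}-\mu_kf_k|$. Since $f_{s-1}=P_sf_s$, we have, for any kernel $P$ and $r+H\le k$,
\begin{equation}\label{tele}
f_r=P^Hf_{r+H}+\sum_{j=0}^{H-1}P^j(P_{r+j+1}-P)f_{r+j+1}.
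\end{equation}
Use this from time $s$ to time $r$ with $P=P_s$, and integrate against $\mu_s$. With (\ref{basic}) we obtain the first order bound
\begin{equation}\label{crude}
|\mu_sf_s-\mu_rf_r|\le t(\omega(t)+\eta)+60\varepsilon\le62\varepsilon\qquad(0\le r-s\le t).
\end{equation}
This is too large to be summed over $N/t$ blocks. We shall improve it by conditioning $\mu_s$ on a set of probability $1-O(\varepsilon)$ on which $f_s$ is almost constant.

For an integer $I\ge0$ with $t_I\le J$, put
$$w_i=\Big(\frac{t_i}{t_I}\Big)^{1+\kappa},\qquad \lambda_I=\eta+\sum_{i=0}^I\frac{w_i\gamma_i}{t_i},\qquad a_I=\frac{\lambda_I}{\omega(t)}.$$
Since $t_i\omega(t_i)=(t_i/J)^{1+\kappa}$ and $t_I\omega(t)\le1$, we have
\begin{equation}\label{param}
t_i\omega(t_i)\le w_i,\qquad \sum_{i=0}^Iw_i\le2,\qquad \varepsilon\le w_0\le a_I,\qquad t_I\eta\le a_I,\qquad \varepsilon a_I=t\lambda_I.
\end{equation}

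\begin{enumerate}
\item \emph{A function which controls the oscillation of $f_r$.} For each $s$ and $I$ we construct a bounded measurable $\psi=\psi_{s,I}\ge0$ such that
\begin{align}
&\mu_s(\psi>0)\le20\varepsilon,\label{pa}\\
&\mu_s(P_s\psi-\psi)_+\le8\lambda_I,\label{pb}\\
&|f_r-\mu_sf_r|\le C(a_I+\psi)\quad\text{if } s\le r\le s+t\text{ and }r+4t_I\le k.\label{pc}
\end{align}
In this step we write $P,\mu,d_j,a,\lambda$ for $P_s,\mu_s,d_{s/n,j},a_I,\lambda_I$. Put $H=4t_I$, $B_i=\{\tau_{s/n}>t_i\}$ and
$$g=\sum_{i=0}^I\frac{w_i}{t_i}\sum_{j=2t_i}^{3t_i-1}P^j\1_{B_i}+\sum_{j=0}^{H-1}P^j\1_D,\qquad \psi=(g-49a)_+.$$
The sums over $j$ telescope in $g-Pg$. Hence (\ref{basic}) and (\ref{param}) give
$$\mu g\le8\varepsilon+H\eta\le12a,\qquad \mu|Pg-g|\le8\lambda.$$
By Jensen's inequality, $P\psi\ge(Pg-49a)_+\ge\psi-|Pg-g|$. Since $\mu(P\psi-\psi)=0$, this proves (\ref{pb}).

To prove (\ref{pa}), let $\phi=\min(g,49a)$. By concavity, $P^t\phi\le\min(P^tg,49a)\le\phi+|P^tg-g|$. Thus the function
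$$\Phi=\phi-P^t\phi+|P^tg-g|$$
is nonnegative, and $\mu\Phi=\mu|P^tg-g|\le8t\lambda=8a\varepsilon$. Markov's inequality gives $\mu(g\le48a)\ge3/4$. For $x\notin B_0$ it follows that $P^t(x,\{g\le48a\})\ge1/2$, and so $P^t\phi(x)\le49a-a/2$. Therefore $\Phi\ge a/2$ on $\{\psi>0\}\setminus B_0$, and this set has measure at most $16\varepsilon$. Adding $\mu(B_0)\le4\varepsilon$ gives (\ref{pa}).

To prove (\ref{pc}), put $z_i=d_{2t_i}$. Apply Lemma \ref{rec} with $l=t_i$ and average over $2t_i\le j<3t_i$. As $d_j$ is nonincreasing in $j$,
$$z_{i+1}\le\frac{z_i}8+\frac1{t_i}\sum_{j=2t_i}^{3t_i-1}P^j\1_{B_i}+4\gamma_i.$$
Multiply by $w_{i+1}\le4w_i$ and sum over $0\le i\le I$. The function $Z=\sum_{i=0}^{I+1}w_iz_i$ then satisfies $Z\le w_0+Z/2+4g+32\varepsilon$, so that $Z\le66a+8g$.

In (\ref{tele}), the function $(P_{r+j+1}-P)f_{r+j+1}$ is bounded in absolute value by $\omega(j+1+t)$ outside $D$, and by $1$ on $D$. Subtracting from (\ref{tele}) its integral against $\mu$, we find
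$$|f_r-\mu f_r|\le d_H+2\sum_{j=0}^{H-1}\omega(j+1+t)\,d_j+g+H\eta.$$
The indices $j<2t$ contribute at most $2t\omega(3t)\le6\varepsilon$ to the sum. The indices $2t_i\le j<4t_i$ contribute at most $2t_i\omega(5t_i)z_i\le10w_iz_i$. Also $d_H=z_{I+1}\le Z$. The right side is thus at most $21Z+g+16a$. Since $g\le49a+\psi$, we get (\ref{pc}).

\item \emph{One transition.} We claim that
\begin{equation}\label{step}
\mu_s|(P_r-P_s)f_r|\le C\lambda_I\quad\text{if } s\le r\le s+t\text{ and }r+4t_I\le k.
\end{equation}
Let $\psi=\psi_{s,I}$ and $\psi'=\psi_{r,I}$. We have $|\mu_sf_r-\mu_rf_r|\le60a_I$. So (\ref{pc}), applied at $s$ and at $r$, gives
$$|f_r-\mu_sf_r|\le K\big(a_I+\min(\psi,\psi')\big).$$
By truncation we can write $f_r-\mu_sf_r=f'+f''$ with $|f'|\le Ka_I$ and $|f''|\le K\min(\psi,\psi')$. On the set $A=\{\psi=\psi'=0\}\setminus D$ this yields
$$|(P_r-P_s)f_r|\le2Ka_I\omega(t)+K(P_r\psi'-\psi')_++K(P_s\psi-\psi)_+.$$
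Let $\rho$ be the restriction of the measure $\mu_s\wedge\mu_r$ to $A$. By (\ref{pb}) at $s$ and at $r$, the $\rho$-integral of the right side is at most $18K\lambda_I$.

The remaining measure $\mu_s-\rho$ has mass at most $60\varepsilon+40\varepsilon+\eta\le101\varepsilon$. Everywhere we have $|(P_r-P_s)f_r|\le\omega(t)+\1_D$. So the contribution of $\mu_s-\rho$ is at most $101\varepsilon\omega(t)+\eta\le102\lambda_I$. This proves (\ref{step}).

\item \emph{One block.} Let $\nu_{s,I}$ be $\mu_s$ conditioned on $\{\psi_{s,I}=0\}$. By (\ref{pa}),
\begin{equation}\label{nu}
\nu_{s,I}\le2\mu_s,\qquad \|\nu_{s,I}-\mu_s\|\le20\varepsilon.
\end{equation}
We claim that, for $I'\le I$ and $s+t+4t_I\le k$,
\begin{equation}\label{block}
|\nu_{s,I}f_s-\nu_{s+t,I'}f_{s+t}|\le Ct(\lambda_I+\lambda_{I'}).
\end{equation}
Write $\nu=\nu_{s,I}$, $\nu'=\nu_{s+t,I'}$, $\psi=\psi_{s,I}$ and $\sigma=\nu P_s^t-\nu'$. By (\ref{tele}),
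$$\nu f_s-\nu'f_{s+t}=\sigma f_{s+t}+\sum_{j=0}^{t-1}\nu P_s^j(P_{s+j+1}-P_s)f_{s+j+1}.$$
Since $\nu P_s^j\le2\mu_s$, the sum is at most $Ct\lambda_I$ in absolute value, by (\ref{step}).

Next, $\|\sigma\|\le100\varepsilon$, $\sigma_+\le\nu P_s^t$ and $\sigma_-\le\nu'$. By (\ref{pc}) at $s$, the function $|f_{s+t}-\mu_sf_{s+t}|$ is at most $C(a_I+\psi)$ everywhere. By (\ref{pc}) at $s+t$ and (\ref{basic}), it is at most $Ca_{I'}$ almost everywhere for $\nu'$. As $\sigma$ has total mass zero,
$$|\sigma f_{s+t}|\le C\varepsilon(a_I+a_{I'})+C\nu P_s^t\psi.$$
The first term equals $Ct(\lambda_I+\lambda_{I'})$. For the second, $\nu\psi=0$ and (\ref{pb}) give
$$\nu P_s^t\psi=\sum_{j=0}^{t-1}\nu P_s^j(P_s\psi-\psi)\le16t\lambda_I.$$
This proves (\ref{block}).

\item \emph{Summation.} If $N<6t$, six applications of (\ref{crude}) suffice. Otherwise let $q^*=\lfloor N/t\rfloor$. For $5\le q\le q^*$, put $s_q=k-qt$, and let $I(q)$ be the largest $I$ with $t_I\le\min\{J,(q-1)t/4\}$.

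For $6\le q\le q^*$, apply (\ref{block}) with $s=s_q$, $I=I(q)$ and $I'=I(q-1)$. Use (\ref{nu}) at the times $s_{q^*}$ and $s_5$, and (\ref{crude}) on the intervals $[k-N,s_{q^*}]$ and $[s_5,k]$. We obtain
$$|\mu_{k-N}f_{k-N}-\mu_kf_k|\le C\varepsilon+C\sum_{q=5}^{q^*}t\lambda_{I(q)}.$$
We have $t_{I(q)}\ge\min(J,qt)/10$. So the weights attached to $I(q)$ satisfy $w_i\le100\,[t_i\omega(t_i)+(2^i/q)^{1+\kappa}]$. Moreover $i\le I(q)$ implies $2^i\le q$. Hence
$$t\lambda_{I(q)}\le t\eta+100\sum_{i:\ t_i\le J}\gamma_i\Big[t\omega(t_i)+\frac{2^{i\kappa}}{q^{1+\kappa}}\1_{q\ge2^i}\Big].$$
Now $q^*t\le N$ and $\sum_{q\ge2^i}q^{-1-\kappa}\le(1+1/\kappa)2^{-i\kappa}$. The sum over $q$ is therefore at most $N\eta+CS(N)$. We conclude with $\varepsilon\le S(N)\le8\Delta_n(N)$, taking the supremum over $f$. $\square$
\end{enumerate}

\subsection{Explicit rates}

Since $n\omega(j)\ge1$, cutting the sum which defines $\Delta_n(n)$ at any real $M\ge1$ gives
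\begin{equation}\label{cut}
\Delta_n(n)\le2L^2n^{1-2\kappa}M^{1+2\kappa}+2Ln^{1-\kappa}\sum_{M<j\le J}j^{\kappa-1}\gamma(j).
\end{equation}

\begin{cor}\label{rates}
Suppose {\bf M1} and {\bf M2}, with $\gamma(j)=O(j^{-\alpha})$, $\alpha>0$ and $\alpha(2\kappa-1)>1$. Put
$$\theta=\frac{\alpha(2\kappa-1)-1}{\alpha+\kappa+1}.$$
\begin{enumerate}
\item Under {\bf A2}, the array is locally stationary and $e_n=O(n^{-\theta})$. If $\gamma$ decreases geometrically, then $e_n=O(n^{1-2\kappa}(\log n)^{1+2\kappa})$.
\item Replace {\bf A2} by $\|\delta_xQ_u-\delta_xQ_v\|\le\Lambda(x)|u-v|^\kappa$, where $\sup_u\pi_u\Lambda^p<\infty$ for some $p>2/\theta$. Then the array is locally stationary and $e_n=O(n^{-(p\theta-2)/(p+2)})$.
\end{enumerate}
\end{cor}

\paragraph{Proof of Corollary \ref{rates}.}
In (\ref{cut}), the choice $M=n^{\kappa/(\alpha+\kappa+1)}$ gives $\Delta_n(n)=O(n^{-\theta})$. In the geometric case, take for $M$ a large multiple of $\log n$. This proves the first point.

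For the second, use Proposition \ref{core} with $N=k$, $L=n^{(1+\theta)/(p+2)}$, $D=\{\Lambda>L\}$ and $\eta=L^{-p}\sup_u\pi_u\Lambda^p$. We have
$$L^2n^{-\theta}=nL^{-p}=n^{-(p\theta-2)/(p+2)}\to0.$$
As $\theta<2\kappa$, this shows that $L\le n^\kappa$ and $\eta\le1/n\le\omega(1)$ for large $n$. The quantity $\Delta_n(n)$ is at most $L^2$ times its value for $L=1$, and the bound on $e_n$ follows. Finally, (\ref{fidi}) and the inequality after it hold with $\sup_u\pi_u\Lambda$ in place of $L$. $\square$

\subsection{$\beta$-mixing properties}

The $\beta$-mixing coefficient of the stationary chain $(Q_u,\pi_u)$ at lag $j$ is $\pi_ud_{u,j}$; see \citet{Davydov}. Put $\beta(j)=\sup_u\pi_ud_{u,j}$. For the array, put
$$\beta_n(j)=\max_{0\le k\le n-j}\int\|\delta_xP_{k,k+j}-\pi^{(n)}_{k+j}\|\,\pi^{(n)}_k(dx).$$

\begin{prop}\label{mix}
\begin{enumerate}
\item If $\beta(j)\to0$, then {\bf M1} holds with $\gamma(j+1)=\min\{1,16\beta(j)\}$ for $j\ge1$. Conversely, {\bf M1} implies $\beta(j)\to0$, and $\beta(j)=O(j^{-\alpha})$ if $\gamma(j)=O(j^{-\alpha})$.
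\item Under {\bf A2}, $\beta_n(j)\le\beta(i)+2i\omega(i)+2e_n$ for $1\le i\le j\le n$.
\end{enumerate}
\end{prop}

\paragraph{Proof of Proposition \ref{mix}.}
The first claim is Markov's inequality. Integrating Lemma \ref{rec} gives $\beta(j+l)\le\beta(j)/8+2\gamma(l)$. Hence $\beta(2ql)\le8^{-q}\beta(ql)+3\gamma(l)$ for all $q,l\ge1$, and $\beta(j)\to0$. For the polynomial rate, fix $q$ with $8^q>2^\alpha$ and iterate along $l=2^i$.

For the second point, the integrand in $\beta_n(j)$ is at most
$$\|\delta_xP_{k,k+i}-\pi^{(n)}_kP_{k,k+i}\|\le2i\omega(i)+\|\delta_xP_k^i-\pi^{(n)}_kP_k^i\|\le2i\omega(i)+d_{k/n,i}(x)+e_n,$$
and $\pi^{(n)}_kd_{k/n,i}\le\beta(i)+e_n$. $\square$

\paragraph{Note.} Under the assumptions of Theorem \ref{main}, kernel estimators are consistent whenever $e_n\to0$. Let $0\le f\le1$, and let $W_k(u)\ge0$ be weights with sum $1$ which vanish for $|u-k/n|>b$. As an estimator of $\pi_uf$, the sum $\sum_kW_k(u)f(X_{n,k})$ has bias at most $e_n+6\varpi(b)$. For every $i$, its variance is at most $2i\max_kW_k(u)+\beta(i)+2i\omega(i)+2e_n$. Its quadratic risk therefore tends to $0$ if $b\to0$ and $\max_kW_k(u)\to0$.

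\subsection{Example: long holding times near a moving boundary}

We translate the chain used by \citet{DMR} as an example of polynomial mixing. Let $E=\R$, $\alpha>1$ and $\varphi(x)=\min(1,x_+)$. Let $\zeta_u$ and $\pi_u$ have the densities $(\alpha+1)(x-u)^\alpha$ and $\alpha(x-u)^{\alpha-1}$ on $(u,u+1]$, and put
$$\delta_xQ_u=\big(1-\varphi(x-u)\big)\delta_x+\varphi(x-u)\zeta_u.$$
Then $\pi_uQ_u=\pi_u$, {\bf M2} holds, and {\bf A2} holds with $\kappa=1$ and $L=\alpha+2$. On $(u,u+1]$ the chain regenerates at each jump, and the time between jumps is integrable and aperiodic. So $\|\zeta_uQ_u^{j_0}-\pi_u\|\le1/32$ for some $j_0$, which does not depend on $u$. Conditioning on the first jump gives
$$d_{u,j_0+j}(x)\le\big(1-(x-u)\big)^j+1/32,\qquad u<x\le u+1.$$
Thus $\tau_u(x)\le j_0+1+4/(x-u)$, and {\bf M1} holds with $\gamma(j)=O(j^{-\alpha})$. Corollary \ref{rates} gives
$$e_n=O\big(n^{-(\alpha-1)/(\alpha+2)}\big).$$
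None of Truquet's three sets of assumptions holds here: the stationary chains are not geometrically ergodic, and every $x\le u$ is absorbing for $Q_u$. Also, $u\mapsto\pi_u$ is nowhere differentiable in total variation, because the density has a moving jump.

\section{Optimality and a criterion for local stationarity}\label{S3}

Fix $L\ge1$, $\kappa\in(0,1]$ and a profile $\gamma$. Let $\mathcal F=\mathcal F(L,\kappa,\gamma)$ be the class of all families $(Q_u,\pi_u)$, on any state space, which satisfy {\bf A2}, {\bf M1} and {\bf M2} with these data. A family is called \emph{ergodic} if $d_{u,j}(x)\to0$ for all $u$ and $x$.

\subsection{General results}

\begin{theo}\label{sharp}
For all $n\ge\max(16,L^{1/\kappa})$,
$$C^{-1}\min\{1,\Delta_n(n)\}\le\sup_{\mathcal F}e_n\le C\min\{1,\Delta_n(n)\}.$$
The lower bound is achieved by an ergodic family on a finite state space.
\end{theo}

\begin{theo}\label{crit}
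All the families in $\mathcal F$ define locally stationary arrays if and only if one of the following conditions holds.
\begin{enumerate}
\item $\kappa=1$ and $\displaystyle\lim_{m\to\infty}\sum_{j=m}^{m^2}\gamma(j)=0$.
\item $1/2<\kappa<1$ and $\displaystyle\lim_{j\to\infty}j^{1/(2\kappa-1)}\gamma(j)=0$.
\end{enumerate}
In every other case, $\mathcal F$ contains an ergodic family on a countable state space, not depending on $n$, such that $\limsup_ne_n>0$.
\end{theo}

\paragraph{Notes}
\begin{enumerate}
\item By Propositions \ref{cont} and \ref{mix}, an ergodic Lipschitz family is locally stationary as soon as $\sum_j\beta(j)<\infty$. A profile $\gamma(j)=o(1/(j\log j))$ is also sufficient, and a profile of order $1/(j\log j)$ is not.
\item On a countable discrete space, weak convergence of probabilities is convergence in total variation. So the counterexamples also fail to be locally stationary for the weak topology used in \citet{T16}.
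\end{enumerate}

\subsection{A family of renewal chains with traps}

Renewal chains are the classical way to prescribe a mixing rate \citep{Davydov}, and instability caused by switching between ergodic kernels is familiar in adaptive Monte Carlo \citep{RR}. We add to a renewal chain some traps which no stationary chain of the family can reach, but which the array can.

\begin{prop}\label{trap}
Let $(l_q,n_q,m_q)_q$ be a finite or countable collection of integers $l_q\ge1$, $n_q\ge16$ and reals $m_q\ge0$. Put $h_q=l_q/n_q$, and suppose that
\begin{description}
\item[C1] $\sum_{q:\,l_q\ge j}m_q\le\gamma(j)/16$ for all $j\ge1$,
\item[C2] $\sum_q(m_q/l_q)\min(1,h/h_q)\le Lh^\kappa/2$ for all $h\in(0,1]$,
\item[C3] $Ll_qh_q^\kappa\le1$ for all $q$.
\end{description}
Then $\mathcal F$ contains an ergodic family such that, for all $n$,
$$e_n\ge\min\Big\{\frac14,\ 2^{-13}nL\sum_{q:\,n_q=n}m_qh_q^\kappa\Big\}.$$
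Its state space is countable, and it is finite if the collection is finite.
\end{prop}

\paragraph{Proof of Proposition \ref{trap}.}
Let $\chi$ be the $2$-periodic function equal to $1-2|y|$ on $[-1,1]$, with positive and negative parts $\chi_\pm$. Put
$$p_q(u)=\frac{m_q}{l_q}\chi_+\Big(\frac u{h_q}\Big),\qquad p'_q(u)=\frac{Lh_q^\kappa}2\chi_-\Big(\frac u{h_q}\Big).$$
The state space consists of a point $0$ and, for each $q$, a corridor $(q,1),\ldots,(q,l_q)$ and a trap $\dagger_q$. We identify $(q,0)$ with $0$. The kernel $Q_u$ acts as follows.
\begin{itemize}
\item From $0$, go to $(q,l_q)$ with probability $p_q(u)$, and stay at $0$ with the remaining probability.
\item From $(q,i)$, $i\ge1$, go to $\dagger_q$ with probability $p'_q(u)$, and otherwise to $(q,i-1)$.
\item From $\dagger_q$, go to $0$ with probability $1/(2n_q)$, and otherwise stay.
\end{itemize}
We have $|\chi_\pm(y)-\chi_\pm(y')|\le2\min(1,|y-y'|)\le2|y-y'|^\kappa$. This gives {\bf A2} in the corridors and, by {\bf C2}, at $0$.

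Fix $u$. The state $0$ is aperiodic and is reached almost surely from every state. Since $p_q(u)p'_q(u)=0$, a chain started at $0$ never meets a trap, and its mean return time is $1+\sum_ql_qp_q(u)\le17/16$. So the family is ergodic, with
$$\pi_u(0)\ge16/17,\qquad \pi_u(q,i)=\pi_u(0)p_q(u),\qquad \pi_u(\dagger_q)=0.$$
As $\|\delta_0-\pi_u\|\le1/16$, we have $\tau_u(0)=1$, and $\tau_u(q,i)\le l_q$ whenever $p_q(u)>0$. Corridor $q$ has mass at most $m_q$. Thus {\bf C1} gives {\bf M1}, and Proposition \ref{cont} gives {\bf M2}.

Now fix $n$ and suppose $e_n\le1/4$. Then $\P(X_{n,k}=0)\ge1/2$ for all $k$. Take $q$ with $n_q=n$, and write $l=l_q$. By {\bf C3}, $l\le\sqrt n\le n/4$. Consider the times $s=2lv+y$, where $v\ge1$ and $y$ are integers with $2lv+l\le n$ and $0\le y\le l/4$. There are at least $n/(8l)$ values of $v$ and $l/4$ values of $y$, hence at least $n/32$ such times.

At such a time $\chi(s/l)\ge1/2$, so the array enters corridor $q$ at time $s$ with probability at least $m_q/(4l)$. Its next $l$ transitions include those at the times $r\in[2lv+3l/4,\,2lv+l]$. There are at least $l/4$ of these, and each has $p'_q(r/n)\ge Lh_q^\kappa/4$. By {\bf C3}, the array then falls into $\dagger_q$ by time $2lv+l$ with conditional probability at least
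$$1-\exp(-Llh_q^\kappa/16)\ge Llh_q^\kappa/32.$$
It remains there until time $n$ with probability at least $(1-1/(2n))^n\ge1/2$.

These events are disjoint for distinct pairs $(q,s)$, because they determine the last visit to $0$ and the final trap. As $\pi_1$ does not charge the traps,
$$e_n\ge\sum_{q:\,n_q=n}\frac n{32}\cdot\frac{m_q}{4l_q}\cdot\frac{Ll_qh_q^\kappa}{32}\cdot\frac12.\quad\square$$

In the next two proofs we use summation by parts in the following form. If $x_0\ge\cdots\ge x_I\ge x_{I+1}=0$, then
\begin{equation}\label{abel}
\sum_{i=0}^I(x_i-x_{i+1})2^{i\kappa}\ge(1-2^{-\kappa})\sum_{i=0}^Ix_i2^{i\kappa}.
\end{equation}

\paragraph{Proof of Theorem \ref{sharp}.}
The upper bound is Theorem \ref{main}. For the lower bound, use the notation (\ref{scales}) and let $I$ be the largest integer with $t_I\le J$. For $0\le i\le I$, take $l_i=t_i$ and $n_i=n$. Take $m_i=(\gamma_i-\gamma_{i+1})/16$ for $i<I$, and $m_I=\gamma_I/16$.

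Condition {\bf C1} holds because the masses telescope and $\gamma_i\le\gamma(t_i)$. Condition {\bf C3} is $t_i\le J$. Since $\min(1,y)\le y^\kappa$ and $\sum_im_i=\varepsilon/16$, the sum in {\bf C2} is at most
$$\frac\varepsilon{16t}\Big(\frac{hn}t\Big)^\kappa=\frac{Lh^\kappa}{16}.$$
Finally, by (\ref{abel}), the inequality $n\omega(t_i)\ge1$ and Lemma \ref{dyadic},
$$n\sum_im_i\omega(t_i)\ge\frac{1-2^{-\kappa}}{16}\,n\sum_i\gamma_i\omega(t_i)\ge\frac{1-2^{-\kappa}}{32}S(n)\ge\frac{1-2^{-\kappa}}{288}\Delta_n(n).$$
Proposition \ref{trap} concludes. $\square$

\paragraph{Proof of Theorem \ref{crit}.}
We start with sufficiency, for which it is enough to show $\Delta_n(n)\to0$. Under the first condition, take $M=\lceil n^{1/4}\rceil$ in (\ref{cut}). Since $J\le M^2$, both terms tend to $0$. Under the second, put $\alpha=1/(2\kappa-1)$ and take $M=\xi n^{1/(2\alpha+1)}$ with $\xi>0$. The first term is $2L^2\xi^{1+2\kappa}$. The second is $o(n^{1-\kappa}M^{\kappa-\alpha})=o(1)$, because $\alpha-\kappa=(1-\kappa)(2\alpha+1)$. Now let $\xi\to0$.

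For necessity we apply Proposition \ref{trap} in three cases. In the first two we take $m_q=c\,l_qh_q^\kappa$, with a small constant $c>0$, and we arrange that $h_{q+1}\le h_q/2$. Since $\kappa<1$ in these cases, the sum in {\bf C2} equals
$$c\sum_{h_q\le h}h_q^\kappa+ch\sum_{h_q>h}h_q^{\kappa-1}\le cCh^\kappa,$$
so {\bf C2} holds for small $c$.
\begin{enumerate}
\item Suppose $\kappa\le1/2$. Take $l_q=1$ and $n_q=2^q$ for all large $q$. Then {\bf C3} holds, and {\bf C1} reduces to $\sum_qm_q\le1/16$, which is true for small $c$. Moreover $n_qm_qh_q^\kappa=c\,n_q^{1-2\kappa}\ge c$.

\item Suppose $1/2<\kappa<1$ and $j^\alpha\gamma(j)\not\to0$, where $\alpha=1/(2\kappa-1)>1$. Choose $\xi>0$ and integers $l_q$ with $l_1\ge\max(L,16)$, $l_{q+1}\ge2l_q$ and $\gamma(l_q)\ge\xi l_q^{-\alpha}$. Put $n_q=l_q\lceil l_q^{2\alpha}\rceil$. Then $l_q^{-2\alpha}/2\le h_q\le l_q^{-2\alpha}$, and so $h_{q+1}\le h_q/2$.

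Since $2\alpha\kappa=\alpha+1$, we have $l_qh_q^\kappa\le l_q^{-\alpha}$, which gives {\bf C3}. It also gives $\sum_{q'\ge q}m_{q'}\le2c\,l_q^{-\alpha}\le(2c/\xi)\gamma(l_q)$, hence {\bf C1} for $c\le\xi/32$. Finally,
$$n_qm_qh_q^\kappa=c\,l_q^2h_q^{1/\alpha}\ge c/2.$$

\item Suppose $\kappa=1$ and $\sum_{j=m}^{m^2}\gamma(j)\not\to0$. Then $\gamma$ never vanishes. The profile $\tilde\gamma(j)=\min(\gamma(j),1/j)$ also fails the condition. Indeed, either it is eventually equal to $\gamma$, or $\tilde\gamma(l)=1/l$ for infinitely many $l$, and then $\sum_{l/2\le j\le l}\tilde\gamma(j)\ge1/2$.

Put $y_i=\tilde\gamma(2^i)$. For $2^a\le m<2^{a+1}$ and $a\ge1$, we have $\sum_{j=m}^{m^2}\tilde\gamma(j)\le\sum_{i=a}^{3a}2^iy_i$. The integers of $[a,3a]$ are covered by five intervals $[a',5a'/4]$ with integers $a'\ge a$. So there are $\xi>0$ and integers $2\le a_1<a_2<\cdots$ such that
$$\sum_{i=a_r}^{b_r}2^iy_i\ge\xi,\qquad\text{where } b_r=\lfloor5a_r/4\rfloor.$$
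Passing to a subsequence, we may assume $a_{r+1}>b_r$ and $y_{a_{r+1}}\le y_{b_r}/2$.

For each $r$ and $a_r\le i\le b_r$, take $l_i=2^i$ and $n_i=\lceil L\rceil4^{b_r}$. Take $m_i=(y_i-y_{i+1})/32$ if $i<b_r$, and $m_{b_r}=y_{b_r}/32$. Condition {\bf C3} reads $Ll_i^2\le n_i$, which holds. For $a_r\le i\le b_r$,
$$\sum_{i'\ge i}m_{i'}=\frac1{32}\Big(y_i+\sum_{r'>r}y_{a_{r'}}\Big)\le\frac{y_i}{16},$$
which gives {\bf C1}. Since $y_{a_r}\le2^{-a_r}$, condition {\bf C2} follows from
$$\sum_i\frac{m_in_i}{l_i^2}\le\sum_r\frac{2^{-a_r}}{32}\cdot2L\,4^{b_r-a_r}\le\frac L{16}\sum_r2^{-a_r/2}\le\frac L2.$$
Finally, for $n=\lceil L\rceil4^{b_r}$, (\ref{abel}) gives $n\sum_{i:\,n_i=n}m_ih_i=\sum_{i=a_r}^{b_r}2^im_i\ge\xi/64$.
\end{enumerate}
In each case $e_n$ is bounded away from $0$ along an infinite sequence of integers $n$. $\square$

\section{Auxiliary results}\label{S4}

The first lemma adapts the usual telescoping argument of perturbation theory, for which see \citet{RS}.

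\begin{lem}\label{pert}
Suppose {\bf M1}, and suppose that the inequality in {\bf A2} holds outside a Borel set $D$ with $\sup_u\pi_u(D)\le\eta$. For $j\ge1$ put
$$z=\|\pi_u-\pi_v\|,\qquad R=j(L|u-v|^\kappa+\eta)+2\gamma(j+1).$$
If $z\le3/8$, then $z\le2R$. If $\pi$ is continuous on the closed interval between $u$ and $v$, then $z\le6R$.
\end{lem}

\paragraph{Proof of Lemma \ref{pert}.}
Let $\rho=\pi_u\wedge\pi_v$ and $\sigma=\pi_u-\pi_v$. By invariance,
$$\sigma=\rho(Q_u^j-Q_v^j)+(\sigma_+Q_u^j-z\pi_u)-(\sigma_-Q_v^j-z\pi_v)+z\sigma.$$
The first term equals $\sum_{i<j}\rho Q_u^i(Q_u-Q_v)Q_v^{j-1-i}$. Since $\rho Q_u^i\le\pi_u$, its norm is at most $j(L|u-v|^\kappa+\eta)$. Since $\sigma_+\le\pi_u$, the second term has norm at most $\sigma_+d_{u,j}\le z/16+\gamma(j+1)$. The third is bounded in the same way. Hence $z(7/8-z)\le R$, which proves the first claim.

The same inequality holds with $v$ replaced by any point $w$ between $u$ and $v$. If $R<3/16$, it shows that $\|\pi_u-\pi_w\|$ never equals $3/8$. By continuity $z<3/8$, and so $z\le2R$. If $R\ge3/16$, then $z\le1\le6R$. $\square$

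\begin{lem}\label{rec}
For $j\ge0$, $l\ge1$ and $B=\{\tau_u>l\}$, we have $d_{u,j+l}\le d_{u,j}/8+Q_u^j\1_B+\pi_u(B)$.
\end{lem}

\paragraph{Proof of Lemma \ref{rec}.}
The measure $\sigma=\delta_xQ_u^j-\pi_u$ has total mass zero, so $\sigma Q_u^l=\int\sigma(dy)(\delta_yQ_u^l-\pi_u)$. Therefore
$$d_{u,j+l}(x)\le|\sigma|d_{u,l}\le|\sigma|(E)/16+|\sigma|(B).$$
It remains to use $|\sigma|(E)=2d_{u,j}(x)$ and $|\sigma|\le\delta_xQ_u^j+\pi_u$. $\square$

\begin{lem}\label{dyadic}
With the notation (\ref{scales}), we have $\gamma(j)\le4\gamma_i$ for $j>t_i$, and
$$S(N)/8\le\Delta_n(N)\le9S(N).$$
\end{lem}

\paragraph{Proof of Lemma \ref{dyadic}.}
By maximality of $t$, $\gamma(t+1)<(t+1)\omega(t+1)\le4\varepsilon$. The first claim follows by monotonicity. Put $S_i=(1+N\omega(t_i))\gamma_i$, and recall that $\omega(2j)\le2\omega(j)$.

For $j\le t$, the minimum in $\Delta_n(N)$ is $\omega(j)$. These terms add up to at most $S_0$, and those with $j\ge t/2$ add up to at least $S_0/8$. For $t_i<j\le t_{i+1}$, the minimum is $\gamma(j)/j$, which lies between $\gamma_{i+1}/t_{i+1}$ and $4\gamma_i/t_i$. Such terms occur only if $t_i<J$. They add up to at most $8S_i$, and to at least $S_{i+1}/4$ when $t_{i+1}\le J$. Summing over $i$ gives both inequalities. $\square$

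\end{document}
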